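# A Short Proof of the Positive Commutator Estimate at Positive Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkli proved a positive commutator estimate for the Liouvillian of a confined quantum system coupled to a thermal Bose field, and deduced return to equilibrium from it. We obtain a stronger estimate from one operator identity and the Cauchy–Schwarz inequality. The Feshbach map, the IMS localization formula and almost analytic extensions are not needed. We also replace the virial theorem by a short bound on the boson number of eigenvectors. Return to equilibrium then follows for every infrared exponent $p>0$, rather than $p>2$, and without smallness of $\beta|\lambda|$.

**Keywords:** positive commutator, Mourre estimate, return to equilibrium, number bound, Fermi golden rule

## 1 Introduction

A small system weakly coupled to a heat bath is expected to relax to the equilibrium state of the coupled system. This property, *return to equilibrium* (RTE), can be read off from the point spectrum of the Liouvillian. The main result of Merkli's paper [M] is a positive commutator (PC) estimate for this operator (Theorem 2.1 there). Combined with a virial theorem, it locates the eigenvalues (Theorem 2.2 there).

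We give short proofs of both theorems, keeping their numbering. No result of [M] is used. The second theorem needs a small correction at the endpoints of its spectral interval, which we explain in Section 2.

### 1.1 A class of open quantum systems

**The non-interacting system.** The particle Hamiltonian $H_p$ acts on a Hilbert space $\mathcal H_p$ of dimension at least two, possibly infinite. It has an orthonormal eigenbasis $\varphi_j$ with eigenvalues $E_j$, and $Z_p=\operatorname{tr}e^{-\beta H_p}<\infty$ for all $\beta>0$. In the Jakšić–Pillet representation [JP1], the system at inverse temperature $\beta$ is described by

$$\mathcal H=\mathcal H_p\otimes\mathcal H_p\otimes\mathcal F,\qquad L_0=L_p+\mathrm d\Gamma(u),\qquad L_p=H_p\otimes1-1\otimes H_p .$$

Here $\mathcal F$ is the bosonic Fock space over $L^2(\mathbb R\times S^2,du\,d\alpha)$. We write $\Omega$ for its vacuum, $P_\Omega$ for the vacuum projection and $N$ for the number operator. The uncoupled equilibrium vector is

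$$\Omega_{\beta,0}=\Omega^p_\beta\otimes\Omega,\qquad \Omega_\beta^p=Z_p^{-1/2}\sum_je^{-\beta E_j/2}\varphi_j\otimes\varphi_j .$$

**The interacting system.** Let $G$ be bounded and selfadjoint on $\mathcal H_p$. Put $G_l=G\otimes1$ and $G_r=1\otimes\mathcal CG\mathcal C$, where $\mathcal C$ is complex conjugation in the basis $\varphi_j$. The form factor $g(\omega,\alpha)$, written in polar coordinates on $\mathbb R^3$, is a bounded $C^1$ function such that

$$|g|+\omega|\partial_\omega g|=\begin{cases}O(\omega^{p})&\text{as }\omega\to0,\text{ for some }p>0,\\ O(\omega^{-q})&\text{as }\omega\to\infty,\text{ for some }q>5/2.\end{cases}\tag{1}$$

The thermal form factors are

$$g_1(u,\alpha)=\frac{u}{|1-e^{-\beta u}|^{1/2}}\begin{cases}g(u,\alpha),&u>0,\\ \overline{g(-u,\alpha)},&u<0,\end{cases}\qquad g_2(u,\alpha)=e^{-\beta u/2}g_1(u,\alpha)=-\overline{g_1(-u,\alpha)} .$$

(The last conjugation is absent from the printed definition in [M], but is used in Appendix A.2 there.) Set

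$$m=G_lg_1-G_rg_2,\qquad a^*(m)=G_l\otimes a^*(g_1)-G_r\otimes a^*(g_2),$$

and let $a(m)$ be the adjoint expression. The Liouvillian is

$$L=L_0+\lambda I,\qquad I=a^*(m)+a(m),\qquad\lambda\in\mathbb R .$$

Let $\mathcal D$ be the space of vectors with finitely many nonzero $n$-boson components, each in $\mathcal D(L_0)$. Then $L$ is essentially selfadjoint on $\mathcal D$ (Proposition A.2).

Fix $\beta_0>0$ and assume $\beta\ge\beta_0$ throughout. Our estimates depend on the interaction only through

$$K:=2\|G\|\sup_{\beta\ge\beta_0}\big(\|g_1\|^2+\|\partial_ug_1\|^2\big)^{1/2},$$

which is finite by Proposition A.1. We abbreviate $\langle X\rangle_\psi=\langle\psi,X\psi\rangle$.

### 1.2 Spectral characterization of RTE

The observables form the von Neumann algebra $\mathfrak M$ generated by $\mathcal B(\mathcal H_p)$ and the thermal Weyl operators. They evolve by $\tau_t(X)=e^{itL}Xe^{-itL}$.

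As in [M], we take the existence of the coupled equilibrium state from the perturbation theory of KMS states [BFS, DJP]: *there is a unit vector $\Omega_{\beta,\lambda}$, cyclic and separating for $\mathfrak M$, which defines a $\beta$-KMS state and satisfies $L\Omega_{\beta,\lambda}=0$.* This fact plays no role in Theorem 2.1, and in Theorem 2.2 it only shows that $\ker L\ne\{0\}$.

The following criterion is standard.

**Proposition 1.1.** *If $\ker L=\mathbb C\Omega_{\beta,\lambda}$, then for every normal state $\omega'$ and every $X\in\mathfrak M$,*

$$\lim_{T\to\infty}\frac1T\int_0^T\omega'(\tau_t(X))\,dt=\langle X\rangle_{\Omega_{\beta,\lambda}}.\tag{2}$$

*Proof.* For $Y\in\mathfrak M'$ we have $\langle\tau_t(X)\rangle_{Y\Omega_{\beta,\lambda}}=\langle Y^*Y\Omega_{\beta,\lambda},e^{itL}X\Omega_{\beta,\lambda}\rangle$. The mean ergodic theorem gives (2) for the states defined by unit vectors $Y\Omega_{\beta,\lambda}$. Their convex combinations are norm dense in the normal states. ∎

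### 1.3 The PC method

The commutator of $L$ with the generator of translations in $u$ is $N$ plus a small field operator. It is therefore positive away from the vacuum. To gain positivity on the vacuum, one adds to the generator a bounded operator that emits or absorbs a resonant boson [BFSS].

We let the boson be resonant up to an error of exactly $|\lambda|$. With this choice, the commutator of the added operator consists of the golden rule term and a single remainder. The remainder has a factor that vanishes on the unperturbed eigenspace, and one use of Cauchy–Schwarz absorbs it into $N$.

To treat eigenvectors we use a second conjugate operator, which is a contraction. The virial identity for a bounded operator is immediate, and this one yields $\langle N\rangle_\psi=O(\lambda^2)$ for every normalized eigenvector $\psi$.

## 2 Main results

Let $P_e$ be the projection onto the eigenspace of $L_p$ with eigenvalue $e$. The golden rule operator $\Gamma(e)=P_e\int m^*P(L_p\neq e)\,\delta(L_p-e+u)\,m\;P_e$ is defined by

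$$\langle\xi,\Gamma(e)\xi\rangle=\sum_{e'\ne e}\int_{S^2}\|P_{e'}\,m(e-e',\alpha)\xi\|^2d\alpha,\qquad\xi\in\operatorname{Ran}P_e .\tag{3}$$

Let $\gamma_e$ be the infimum of (3) over unit vectors $\xi$, with the additional constraint $\xi\perp\Omega_\beta^p$ if $e=0$. The *Fermi Golden Rule Condition* at $e$ is $\gamma_e>0$. Since $\Gamma(0)\Omega_\beta^p=0$ (Appendix A.2), we have

$$\Gamma(e)\ge\gamma_e\big(P_e-\delta_{e,0}P_{\Omega_\beta^p}\big).\tag{4}$$

Here and below, a projection indexed by a vector is the projection onto its span.

For $0<|\lambda|\le1$ and $\kappa>0$, define

$$Q=P_e\otimes P_\Omega,\qquad T=\chi\big(|L_0-e|\le|\lambda|\big)\,IQ,\qquad B=\frac{T-T^*}{4\lambda|\lambda|},\qquad A=-\mathrm d\Gamma(\partial_u)+\kappa B ,$$

where $\chi$ denotes a sharp spectral projection. We show in Section 4 that $B$ and $[L,B]$ are bounded, so $A$ is anti-selfadjoint. As in [M], the commutator with $A$ is understood as the quadratic form

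$$[L,A]=N+\lambda\tilde I+\kappa[L,B],\qquad\tilde I=a^*(\partial_um)+a(\partial_um),$$

on $\mathcal D(N^{1/2})$.

**Theorem 2.1 (Positive Commutator Estimate).** *Assume (1). Let $e$ be an eigenvalue of $L_p$, and let $h\in C_0^\infty(\mathbb R)$ be real, with $h(e)=1$ and $\operatorname{supp}h\cap\sigma(L_p)=\{e\}$. Then $h(L)$ preserves $\mathcal D(N^{1/2})$. There is a constant $C$, depending only on $K$, $h$ and $\sigma(L_p)$, such that for all $0<|\lambda|\le1$ and $\kappa>0$,*

$$h(L)[L,A]h(L)\ \ge\ h(L)\Big\{\tfrac12N+\kappa\gamma_e\big(1-\delta_{e,0}P_{\Omega_{\beta,0}}\big)-C\Big(\lambda^2+\frac{\kappa^2}{|\lambda|}\Big)\Big\}h(L)\tag{5}$$

*as quadratic forms on $\mathcal D(N^{1/2})$.*

*Remarks.* 1. Taking $\kappa=\frac12|\lambda|^{91/50}$ gives, uniformly in $\beta\geq\beta_0$,

$$h(L)[L,A]h(L)\ge\tfrac12|\lambda|^{91/50}h(L)\Big(\gamma_e\big(1-\delta_{e,0}P_{\Omega_{\beta,0}}\big)-3C|\lambda|^{9/50}\Big)h(L).$$

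This implies Theorem 2.1 of [M], which has $5\delta_{e,0}$ in place of $\delta_{e,0}$ and the larger error $O(|\lambda|^{1/200})$. As there, the support of $h$ need not be small.

2. Taking $\kappa=\gamma_e|\lambda|/(4C)$, with $|\lambda|\le(\gamma_e/4C)^2$, gives a bound linear in the coupling constant:

$$h(L)[L,A]h(L)\ge\frac{\gamma_e^2|\lambda|}{8C}\,h(L)\big(1-2\delta_{e,0}P_{\Omega_{\beta,0}}\big)h(L).$$

In [M] the set $\sigma(L_p)$ is taken to be discrete. We only need the point $e$ to be isolated. Let $e_-<e<e_+$ be its neighbours in $\sigma(L_p)$, with $e_\pm=\pm\infty$ if there is none, and put $d_e=\min(e-e_-,e_+-e)$.

**Theorem 2.2 (Spectrum of $L$).** *Assume (1). There is a constant $c>0$, depending only on $K$, with the following property. Let $e$ be an isolated point of $\sigma(L_p)$ with $\gamma_e>0$, let*

$$0<|\lambda|\le c\min(1,d_e,\gamma_e^2),$$

*and set $J_e=(e_-+6K^2\lambda^2,\ e_+-6K^2\lambda^2)$.*

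1. *If $e\ne0$, then $L$ has no eigenvalue in $J_e$.*
2. *If $e=0$, then zero is a simple eigenvalue of $L$, and it is the only eigenvalue in $J_0$.*

*Remarks.* 1. The corresponding theorem of [M] assumes $p>2$ and, in part 2, that $\beta|\lambda|$ is small. Neither is needed here. The threshold for $\lambda$ depends on $\beta\geq\beta_0$ only through $\gamma_e$, so it is uniform in $\beta$ whenever the Golden Rule Condition is.

2. In [M], part 1 is stated for the whole interval $(e_-,e_+)$. In that form it is false, because a neighbouring eigenvalue may survive the perturbation and move inward by an amount of order $\lambda^2$. Appendix A.3 gives an example. The margins in $J_e$ are thus necessary and of the right order.

3. If the hypotheses also hold at $e_\pm$, then the theorem at these points covers the margins, and the conclusion holds on all of $(e_-,e_+)$. If they hold at every point of $\sigma(L_p)$, then $L$ has no eigenvalue except a simple one at zero.

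Part 2 and Proposition 1.1 give the following.

**Corollary 2.3 (Return to Equilibrium).** *Under the hypotheses of Theorem 2.2 for $e=0$, every normal state returns to equilibrium in the sense of (2).*

## 3 Review of previous results

The spectral approach to RTE is due to Jakšić and Pillet [JP1], who used complex translations. Bach, Fröhlich and Sigal [BFS] used complex dilations and a renormalization group. Dereziński and Jakšić [DJ1, DJ2] combined a limiting absorption principle with the Feshbach method. De Roeck and Kupiainen [DK] avoid spectral theory and treat the reduced dynamics of a finite-level system by a polymer expansion. Under their respective hypotheses these works give convergence without time averaging, which we do not address.

The closest works are [M] and the papers that develop its method. The proof in [M] first establishes positivity in spectral subspaces of $L_0$ by the Feshbach method. It then passes to $L$ by IMS localization in $N$, and balances three auxiliary scales. Its virial argument uses three commutators and two further localizations.

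Fröhlich and Merkli [FM2] simplified the commutator argument for the kernel of $L$ in finite-level systems. They obtained uniformity in the temperature for $p=1/2$, $p=3/2$ and $p>2$. Their proof relies on the three-commutator virial theorem of [FM1] and on a separate theorem comparing $\Omega_{\beta,\lambda}$ with $\Omega_{\beta,0}$. At zero temperature, Golénia [G] obtained a PC estimate of order $|\lambda|^{1+\eta}$, again by the Feshbach method. Number bounds for eigenvectors by commutator methods go back to Skibsted [S] for Hamiltonians and to [FM1] for Liouvillians; the latter was improved by Møller [Mø].

Several of our ingredients are borrowed. The operator $B$ is a sharp-cutoff version of the correction introduced in [BFSS] and used in [M]. Product observables like the operator $X$ of Section 6 are a familiar tool in scattering theory, see Dereziński and Gérard [DG]. The proof of Proposition A.2 is Carleman's argument for Jacobi matrices. The simplification comes from the direct estimate in Proposition 4.2 and from the choice of weight in Proposition 6.1.

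## 4 Proof of Theorem 2.1: step 1

We bound $[L,B]$ from below on the whole Hilbert space, with no spectral localization. In this section $0<|\lambda|\le1$, $\overline Q=1-Q$, and $C$ denotes constants depending only on $K$.

**Proposition 4.1.** *We have $\gamma_e\le K^2$ and*

$$\|T\|^2\le2K^2|\lambda|,\qquad\Big\|\frac{T^*T}{2|\lambda|}-\Gamma(e)\otimes P_\Omega\Big\|\le2K^2|\lambda|^{1/2}.$$

*Proof.* Let $\xi\in\operatorname{Ran}P_e$ be a unit vector. Then $T(\xi\otimes\Omega)$ is the one-boson vector $\chi(|L_p+u-e|\le|\lambda|)\,m(u,\alpha)\xi$. Decompose it along the eigenspaces of $L_p$ and substitute $u=e-e'+s$. This gives

$$\|T(\xi\otimes\Omega)\|^2=\int_{-|\lambda|}^{|\lambda|}\|v(s)\|^2ds,\qquad v(s):=\sum_{e'}P_{e'}\,m(e-e'+s,\cdot)\,\xi ,$$

where $v(s)\in L^2(S^2;\mathcal H_p\otimes\mathcal H_p)$. Since $m(0,\cdot)=0$, we have $\|v(0)\|^2=\langle\xi,\Gamma(e)\xi\rangle$.

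Now apply the bounds (A1) to the two terms of $m$ separately, using $\sum_{e'}\|P_{e'}G_{l,r}\xi\|^2\le\|G\|^2$. We get

$$\|v(s)\|\le K,\qquad\|v(s)-v(0)\|\le K|s|^{1/2}.$$

Hence $\big|\|v(s)\|^2-\|v(0)\|^2\big|\le2K^2|s|^{1/2}$, and all three claims follow. ∎

**Proposition 4.2.** *The commutator $[L,B]$ extends to a bounded operator. For every unit vector $\psi\in\mathcal H$,*

$$\langle[L,B]\rangle_\psi\ \ge\ \gamma_e\big(1-\delta_{e,0}|\langle\Omega_{\beta,0},\psi\rangle|^2\big)-C|\lambda|^{1/2}-C|\lambda|^{-1/2}\|\overline Q\psi\|.\tag{6}$$

*Proof.* Both $T$ and $T^*$ map $\mathcal H$ into $\mathcal D$, and $T(L_0-e)=0$. So on $\mathcal D$, and by closure on $\mathcal D(L)$,

$$[L,T]=\lambda R,\qquad R:=\lambda^{-1}(L_0-e)T+IT-TI .$$

Each of the three terms of $R$ has norm at most $C\|T\|$. For the first, this is due to the cutoff in $T$. For the other two it follows from (A2), because $T$ maps into the one-boson sector and $TI=T(QI)$. Thus $\|R\|\le C|\lambda|^{1/2}$, and

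$$[L,B]=\frac{R+R^*}{4|\lambda|}$$

is bounded.

Since $QT=0$ and $Q$ commutes with $L_0$, we have the identity

$$QR=QIT=T^*T .$$

Writing $R=QR+\overline QR$, we obtain

$$\langle[L,B]\rangle_\psi=\frac{\|T\psi\|^2}{2|\lambda|}+\frac{\operatorname{Re}\langle\overline Q\psi,R\psi\rangle}{2|\lambda|}.$$

The second term is at least $-C|\lambda|^{-1/2}\|\overline Q\psi\|$. By Proposition 4.1 and (4), the first is at least

$$\gamma_e\big(1-\|\overline Q\psi\|^2-\delta_{e,0}|\langle\Omega_{\beta,0},\psi\rangle|^2\big)-C|\lambda|^{1/2}.$$

Finally, $\gamma_e\|\overline Q\psi\|^2\le K^2|\lambda|^{-1/2}\|\overline Q\psi\|$, which proves (6). ∎

## 5 Proof of Theorem 2.1: step 2

It remains to control $\|\overline Q\psi\|$ by the number operator when $\psi$ lies in the range of $h(L)$. Write

$$\overline Q=P_\Omega^\perp+Q',\qquad Q'=(1-P_e)\otimes P_\Omega .$$

In this section constants may also depend on $h$ and $\sigma(L_p)$.

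**Proposition 5.1.** *We have $\|Q'\psi\|\le C|\lambda|\|\psi\|$ for all $\psi\in\operatorname{Ran}h(L)$. Moreover, $h(L)$ preserves $\mathcal D(N^{1/2})$.*

*Proof.* Let $L'$ be $L_0$ or $L$. Let $X$ be bounded, with $X\mathcal D\subset\mathcal D$, and suppose that $LX-XL'$ is bounded on $\mathcal D$. Since $\mathcal D$ is a core for $L'$, Duhamel's formula gives $\|e^{itL}X-Xe^{itL'}\|\le|t|\,\|LX-XL'\|$. By Fourier inversion,

$$\|f(L)X-Xf(L')\|\le C_f\|LX-XL'\|,\qquad f\in C_0^\infty(\mathbb R).\tag{7}$$

The assumptions on $h$ imply that $\sigma(L_p)\setminus\{e\}$ is closed and disjoint from $\operatorname{supp}h$. Choose a real $f\in C_0^\infty$ that equals $1$ on $\operatorname{supp}h$ and vanishes on $\sigma(L_p)\setminus\{e\}$. Take $X=Q'$ and $L'=L_0$ in (7). Since $Q'f(L_0)=0$ and $LQ'-Q'L_0=\lambda IQ'$, we get $\|Q'f(L)\|\le C|\lambda|$. The first claim follows from $f(L)\psi=\psi$.

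Next take $X=(1+\min(N,r))^{1/2}$ with $r\in\mathbb N$, and $L'=L$. By (A2) and $\sqrt{n+1}\,(\sqrt{n+2}-\sqrt{n+1})\le\frac12$, we have $\|[L,X]\|\le K|\lambda|$. So (7) bounds $[h(L),X]$ uniformly in $r$. Letting $r\to\infty$ proves the second claim. ∎

*Proof of Theorem 2.1.* Let $\psi\in h(L)\mathcal D(N^{1/2})$ be a unit vector, and put $\nu=\|N^{1/2}\psi\|<\infty$. Since $P_\Omega^\perp\le N$, Proposition 5.1 gives $\|\overline Q\psi\|\le\nu+C|\lambda|$. By (A2), $|\langle\tilde I\rangle_\psi|\le2K\nu$. Inserting these bounds and (6) into the definition of $[L,A]$, we find

$$\langle[L,A]\rangle_\psi\ge\nu^2-C\big(|\lambda|+\kappa|\lambda|^{-1/2}\big)\nu+\kappa\gamma_e\big(1-\delta_{e,0}|\langle\Omega_{\beta,0},\psi\rangle|^2\big)-C\kappa|\lambda|^{1/2}.$$

The term linear in $\nu$ is at least $-\frac12\nu^2-C(\lambda^2+\kappa^2/|\lambda|)$. Also $2\kappa|\lambda|^{1/2}\le\lambda^2+\kappa^2/|\lambda|$. This proves (5). ∎

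## 6 Proof of Theorem 2.2

### 6.1 Upper bound on the number of bosons

**Proposition 6.1.** *For any real $\lambda$, every eigenvector $\psi$ of $L$ belongs to $\mathcal D(N^{1/2})$, and*

$$\|N^{1/2}\psi\|^2\le8K^2\lambda^2\|\psi\|^2 .$$

*Proof.* Let $L\psi=E\psi$. Take the Fourier transform in $u$, with dual variable $x$, so that $e^{itu}$ acts as $f(x)\mapsto f(x+t)$. We keep the names of the transformed functions; thus $\|xg_j\|=\|\partial_ug_j\|$. For $s>0$ set

$$\rho(x)=\frac1{1+s\max(x,0)},\qquad w(x)=\rho(x)\chi(x>0).$$

This weight is chosen because of the identities

$$\rho'=-s\rho w,\qquad1-\rho=sxw,\qquad w=\rho^{1/2}w^{1/2}.\tag{8}$$

Let $X$ and $W$ act on the $n$-boson sector as multiplication by $\prod_j\rho(x_j)$ and $\sum_jw(x_j)$, respectively. Then $0\le X\le1$ and $W=\mathrm d\Gamma(w)$. For $\phi\in\mathcal D$, put $Z^2=\langle WX\rangle_\phi$.

The operator $e^{itL_0}Xe^{-itL_0}$ is multiplication by $\prod_j\rho(x_j+t)$. Differentiate its expectation in $\phi$ at $t=0$. This is permitted by dominated convergence, since $\rho$ is Lipschitz. The first identity in (8) gives

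$$2\operatorname{Im}\langle X\phi,L_0\phi\rangle=-sZ^2 .$$

Next, $Xa^*(f)=a^*(\rho f)X$, and likewise for $X^{1/2}$ with $\rho^{1/2}$. So the other two identities give

$$Xa^*(m)-a^*(m)X=-s\,a^*(xwm)X=-s\,X^{1/2}a^*(w^{1/2}xm)X^{1/2}.$$

Combining the last two formulas, we obtain

$$2\operatorname{Im}\langle X\phi,(L-E)\phi\rangle=-sZ^2-2s\lambda\operatorname{Im}\big\langle a(w^{1/2}xm)X^{1/2}\phi,\,X^{1/2}\phi\big\rangle.\tag{9}$$

By (A2), the last inner product is at most $KZ\|\phi\|$ in modulus. Since $2K|\lambda|Z\|\phi\|\le\frac12Z^2+2K^2\lambda^2\|\phi\|^2$, it follows that

$$\langle WX\rangle_\phi\le4K^2\lambda^2\|\phi\|^2+\frac4s\|(L-E)\phi\|\,\|\phi\| .$$

As $\mathcal D$ is a core, we may let $\phi\to\psi$ with $(L-E)\phi\to0$. Fatou's lemma yields $\langle WX\rangle_\psi\le4K^2\lambda^2\|\psi\|^2$. As $s\downarrow0$, the function $WX$ increases to $N_+=\mathrm d\Gamma(\chi(x>0))$. Hence

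$$\langle N_+\rangle_\psi\le4K^2\lambda^2\|\psi\|^2 .$$

Replacing $\rho(x)$ and $w(x)$ by $\rho(-x)$ and $w(-x)$ only changes the sign of the right side of (9). So the same bound holds for $N_-=\mathrm d\Gamma(\chi(x<0))$. Since $N=N_++N_-$, the proof is complete. ∎

### 6.2 Counting the eigenvectors

Let $L\psi=E\psi$ with $\|\psi\|=1$ and $E\in J_e$. By Proposition 6.1, $\|P_\Omega^\perp\psi\|\le3K|\lambda|$. So $\|P_\Omega\psi\|\ge\frac12$ if $c$ is small. The vacuum component of the eigenvalue equation gives

$$\|(L_p-E)P_\Omega\psi\|=|\lambda|\,\|P_\Omega IP_\Omega^\perp\psi\|\le3K^2\lambda^2.\tag{10}$$

Therefore $\operatorname{dist}(E,\sigma(L_p))\le6K^2\lambda^2$. By the definition of $J_e$, this means $|E-e|\le6K^2\lambda^2$. For small $c$ we have $6K^2\lambda^2<d_e/2$. Using (10) again, we get $\|Q'\psi\|\le6K^2\lambda^2/d_e$, and so

$$\|\overline Q\psi\|\le C|\lambda|,$$

with $C$ depending only on $K$.

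Since $B$ is bounded and anti-selfadjoint, $\langle[L,B]\rangle_\psi=2E\operatorname{Re}\langle\psi,B\psi\rangle=0$. Inequality (6) now gives, for small $c$,

$$1-\delta_{e,0}|\langle\Omega_{\beta,0},\psi\rangle|^2\le\frac{C|\lambda|^{1/2}}{\gamma_e}\le Cc^{1/2}<\frac12 .$$

If $e\neq0$, this is impossible, which proves part 1.

If $e=0$, it says that every unit eigenvector with eigenvalue in $J_0$ satisfies $|\langle\Omega_{\beta,0},\psi\rangle|^2>\frac12$. By Bessel's inequality, no two such vectors are orthogonal. Hence the eigenvalues in $J_0$ have total multiplicity at most one. As $0\in J_0$ and $L\Omega_{\beta,\lambda}=0$, part 2 follows. ∎

## A Appendix

### A.1 Selfadjointness of $L$ and some relative bounds

**Proposition A.1.** *Under (1), $g_1$ and $g_2$ belong to $H^1(\mathbb R;L^2(S^2))$ and vanish at $u=0$, and $K<\infty$.*

*Proof.* Put $\omega=|u|$, $\mu=(e^{\beta\omega}-1)^{-1}$ and $F(u)=|1-e^{-\beta u}|^{-1/2}$. Then $F=\sqrt{1+\mu}$ for $u>0$, and $F=\sqrt\mu$ for $u<0$. We have

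$$\partial_\omega\mu=-\beta\mu(1+\mu),\qquad\mu\le\sqrt{\mu(1+\mu)}=\frac1{2\sinh(\beta\omega/2)}\le\frac1{\beta\omega}.$$

Hence $\omega|F'|\le\frac12\sqrt{1+\mu}$. For $u\ne0$ it follows that

$$|g_1|\le\Big(1+\frac1{\beta_0\omega}\Big)^{1/2}\omega|g|,\qquad|\partial_ug_1|\le\Big(1+\frac1{\beta_0\omega}\Big)^{1/2}\Big(\frac32|g|+\omega|\partial_\omega g|\Big).$$

By (1), both right sides are square integrable, and the first tends to zero with $\omega$. In particular $g_1$ has no jump at $u=0$. The function $g_2$ has the same norms as $g_1$, by reflection. ∎

The one-dimensional Sobolev inequalities give, for $j=1,2$ and all $u,s\in\mathbb R$,

$$\|G\|\,\|g_j(u,\cdot)\|_{L^2(S^2)}\le\frac K2,\qquad\|G\|\,\|g_j(u+s,\cdot)-g_j(u,\cdot)\|_{L^2(S^2)}\le\frac K2|s|^{1/2}.\tag{A1}$$

We also use the usual Fock space bounds, which come from Cauchy–Schwarz in the annihilated variable. For $f=m$ or $f=\partial_um$ (equivalently $xm$), and any one-boson operator $0\le w\le1$,

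$$\|a(w^{1/2}f)\phi\|\le K\|\mathrm d\Gamma(w)^{1/2}\phi\|,\qquad\|a^*(f)\phi\|\le K\|(N+1)^{1/2}\phi\|.\tag{A2}$$

The case $w=1$ reads $\|a(f)\phi\|\le K\|N^{1/2}\phi\|$.

**Proposition A.2.** *For every real $\lambda$, the operator $L_0+\lambda I$ is essentially selfadjoint on $\mathcal D$.*

*Proof.* Let $S$ be this symmetric operator, let $\psi\in\mathcal D(S^*)$, and put $\eta=S^*\psi$. Testing against $n$-boson vectors shows that the components $\psi_n$ lie in $\mathcal D(L_0)$ and satisfy

$$\eta_n=L_0\psi_n+\lambda a^*(m)\psi_{n-1}+\lambda a(m)\psi_{n+1}.$$

So the truncation $\psi_{\le n}$ belongs to $\mathcal D$, and

$$\|S\psi_{\le n}-\eta_{\le n}\|^2=\lambda^2\|a^*(m)\psi_n-a(m)\psi_{n+1}\|^2\le K^2\lambda^2(n+1)\big(\|\psi_n\|^2+\|\psi_{n+1}\|^2\big).$$

The right side tends to zero along a subsequence, because $\sum\|\psi_n\|^2<\infty$ while $\sum1/n=\infty$. Thus $S^*$ is the closure of $S$. ∎

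### A.2 The Gibbs vector lies in the kernel of $\Gamma(0)$

Using $g_2=e^{-\beta u/2}g_1$ and $G=G^*$, we compute

$$\langle\varphi_i\otimes\varphi_j,\,m(u,\alpha)\Omega_\beta^p\rangle=Z_p^{-1/2}\langle\varphi_i,G\varphi_j\rangle\,g_1(u,\alpha)\big(e^{-\beta E_j/2}-e^{-\beta(E_i+u)/2}\big).$$

This vanishes at $u=E_j-E_i$. Hence every term of (3) is zero for $e=0$ and $\xi=\Omega_\beta^p$. Since $\Gamma(0)\ge0$, it follows that $\Gamma(0)\Omega_\beta^p=0$.

### A.3 The margins in Theorem 2.2 are necessary

Take $H_p=\operatorname{diag}(0,1,5,7)$, with eigenvectors $\varphi_0,\dots,\varphi_3$, and $g=\omega^3e^{-\omega}$. Define

$$G\varphi_0=\varphi_1,\qquad G\varphi_1=\varphi_0,\qquad G\varphi_2=0,\qquad G\varphi_3=\varphi_3 .$$

The eigenvalue $e=1$ of $L_p$ is simple, with eigenvector $\varphi_1\otimes\varphi_0$ and neighbours $e_-=0$, $e_+=2$. The Golden Rule Condition holds at $e$, since

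$$\gamma_1=\|g_1(1,\cdot)\|^2+\|g_2(1,\cdot)\|^2>0 .$$

On the invariant subspace $\varphi_3\otimes\varphi_2\otimes\mathcal F$, the Liouvillian acts as $2+\mathrm d\Gamma(u)+\lambda(a^*(g_1)+a(g_1))$. The function $g_1/u$ is square integrable, and the coherent vector $\exp(-\lambda a^*(g_1/u))\Omega$ is an eigenvector with eigenvalue

$$2-\lambda^2\int_{\mathbb R\times S^2}\frac{|g_1|^2}{u}\,du\,d\alpha=2-\lambda^2\int_{\mathbb R^3}\frac{|g(k)|^2}{|k|}\,d^3k .$$

This number lies in $(e_-,e_+)$ for all small $\lambda\neq0$.
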